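\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\DeclareMathOperator{\ADF}{ADF}
\DeclareMathOperator{\CDF}{CDF}
\DeclareMathOperator{\PSC}{PSC}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\RePart}{Re}
\DeclareMathOperator{\ImPart}{Im}
\renewcommand{\Re}{\RePart}
\renewcommand{\Im}{\ImPart}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\norm}[2]{\Vert{#1}\Vert_{#2}}
\newcommand{\bnorm}[2]{\bigg\Vert{#1}\bigg\Vert_{#2}}
\newcommand{\normtt}[1]{\norm{#1}{2}^2}
\newcommand{\dist}[1]{\langle{#1}\rangle}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\tf}{\widetilde{f}}
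\newcommand{\tg}{\widetilde{g}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title[Correlation Range of Rudin-Shapiro-Like Polynomials]{The Range of Correlation of Rudin-Shapiro-Like Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Katz, Lee, and Trunov found formulae for the limiting autocorrelation and crosscorrelation demerit factors of two families of Rudin-Shapiro-like polynomials grown from a pair of seeds by the same recursion.  Their search over binary seeds brought the limiting Pursley-Sarwate Criterion down to $331/300$.  We determine the closure of the set of all triples of limiting demerit factors, and show that it is the same for binary seeds as for complex seeds.  In particular, the least limiting Pursley-Sarwate Criterion for binary seeds of length $\ell$ tends to the optimal value $1$, although it is never below $1+2/(3\ell)$.  The main tool is a construction of Littlewood polynomials with prescribed moduli on the unit circle, which builds on OpenAI's construction of flat ones.  It also shows that the Pursley-Sarwate inequality is the only nontrivial asymptotic constraint on the demerit factors of a pair of binary sequences, and this answers a question of G\"unther and Schmidt.
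\end{abstract}
\maketitle

\section{Introduction}

This paper determines which combinations of autocorrelation and crosscorrelation can be approached by pairs of Rudin-Shapiro-like polynomials.  The first polynomials of this kind appear in the work of Shapiro \cite{Shapiro}, Golay \cite{Golay}, and Rudin \cite{Rudin}.  They are {\it Littlewood polynomials}, meaning that every coefficient is $1$ or $-1$.  Borwein and Mossinghoff \cite{BM} allowed the recursion that defines them to start from any Littlewood polynomial, and Katz, Lee, and Trunov \cite{KLT} extended it to complex coefficients as follows.

We do not distinguish between a polynomial $a(z)=a_0+\cdots+a_dz^d$ of degree $d$ and its sequence of coefficients, whose {\it length} is $\len a=d+1$.  Littlewood polynomials are thus the same as {\it binary sequences}.  Write $\widetilde{a}(z)=a(-z)$ and $a^\dag(z)=\conj{a_d}+\cdots+\conj{a_0}z^d$.  A {\it seed} is a polynomial $f_0\in\C[z]$ with $f_0(0)\neq0$.  Given a {\it sign sequence} $\sigma_0,\sigma_1,\ldots\in\{-1,1\}$, the rule
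\begin{equation}\label{recursion}
f_{n+1}(z)=f_n(z)+\sigma_nz^{\len f_n}f_n^\dag(-z)
\end{equation}
produces the {\it stem} $f_0,f_1,\ldots$, whose members are {\it Rudin-Shapiro-like polynomials}.

The aperiodic crosscorrelation values of two sequences $f$ and $g$ are the Fourier coefficients of $f\conj{g}$ on the unit circle.  Let $\int$ denote the mean over the circle, and $\norm{\cdot}{p}$ the corresponding $L^p$ norm.  The {\it crosscorrelation demerit factor} and the {\it autocorrelation demerit factor} are
\[
\CDF(f,g)=\frac{\normtt{fg}}{\normtt{f}\normtt{g}}\qquad\text{and}\qquad\ADF(f)=\CDF(f,f)-1.
\]
Applications call for $\ADF(f)$, $\ADF(g)$, and $\CDF(f,g)$ all to be small.  This is limited by the inequality
\begin{equation}\label{PS}
|\CDF(f,g)-1|\leq\sqrt{\ADF(f)\ADF(g)}
\end{equation}
of Pursley and Sarwate \cite{PS}, by which the {\it Pursley-Sarwate Criterion}
\[
\PSC(f,g)=\sqrt{\ADF(f)\ADF(g)}+\CDF(f,g)
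\]
is at least $1$.  For two stems, the limits of the demerit factors are given in \cite[Theorem 1.2 and Corollary 2.7]{KLT}.

\begin{theorem}[Katz-Lee-Trunov, 2017]\label{KLTtheorem}
Let $f_0$ and $g_0$ be seeds of equal length, and form their stems with a common sign sequence.  Then
\[
\lim_{n\to\infty}\CDF(f_n,g_n)=\frac{2\normtt{f_0g_0}+\normtt{f_0\tg_0}+\Re\int f_0\tf_0\conj{g_0\tg_0}}{3\normtt{f_0}\normtt{g_0}}.
\]
The case $g_0=f_0$ gives $\lim_{n\to\infty}\ADF(f_n)$, and this limit is at least $1/3$.
\end{theorem}

In this setting we call
\[
(A,B,C)=\lim_{n\to\infty}\bigl(\ADF(f_n),\ADF(g_n),\CDF(f_n,g_n)\bigr)
\]
the {\it limiting triple} of the two seeds.  It does not depend on the common sign sequence.  Theorem \ref{KLTtheorem} leaves open which triples occur.  The seeds with $A=1/3$ were classified in \cite{KLT2}.  Littlewood seeds with $C\to0$ are given in \cite[Proposition 2.8]{KLT}, but they have $A,B\to\infty$.  The lowest limiting Pursley-Sarwate Criterion found for Littlewood seeds in \cite{KLT} is $331/300$, at length $40$.

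Katz and Moore \cite{KM} later proved that unimodular sequences of length greater than $1$ have $\PSC(f,g)=1$ exactly when they form a Golay pair, that is, when $|f|^2+|g|^2$ is constant on the circle.  Recursion \eqref{recursion} produces Golay pairs if one permits opposite sign sequences (take both seeds to be $1$) or nonreal seeds (take $1$ and $i$).  Neither device applies to Littlewood seeds with a common sign sequence.  Our main theorem gives the sharp bounds on limiting triples, and shows that restricting to Littlewood seeds costs nothing.

\begin{theorem}\label{main}
Let $\cR$ be the set of real triples $(A,B,C)$ with $A,B\geq1/3$ and
\[
\max\bigg\{0,\ \frac23-\frac{\sqrt{(3A-1)(3B-1)}}{6}\bigg\}\leq C\leq\frac43+\frac{\sqrt{(3A-1)(3B-1)}}{3}.
\]
\begin{enumerate}[(i).]
\item\label{mainbound} The limiting triple of any two seeds in $\C[z]$ of equal length lies in $\cR$.
\item\label{mainsharp} Given a point of $\cR$ and $\epsilon>0$, for every sufficiently large $\ell$ there are two Littlewood seeds of length $\ell$ whose limiting triple is within $\epsilon$ of that point.
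\end{enumerate}
\end{theorem}

The two parts are proved in Proposition \ref{bound} and Theorem \ref{sharp}.  Part \eqref{mainbound} remains true when the two stems have unrelated sign sequences (Proposition \ref{signs}).  When $A=B$, the optimal tradeoff is $C=\max\{0,(5-3A)/6\}$, so $C$ can tend to $0$ while $A$ and $B$ tend to $5/3$.  Since $(1/3,1/3,2/3)\in\cR$, the value $331/300$ can be replaced by any number greater than $1$.  A congruence shows that it cannot be replaced by $1$ itself.

\begin{theorem}\label{criterion}
Let $m_\ell$ be the least value of $\lim_{n\to\infty}\PSC(f_n,g_n)$ over pairs of Littlewood seeds of length $\ell$ with a common sign sequence.  Then
\[
m_\ell\geq1+\frac{2}{3\ell}\quad\text{for every $\ell$,}\qquad\text{and}\qquad\lim_{\ell\to\infty}m_\ell=1.
\]
\end{theorem}

This is proved in Proposition \ref{gap} and Corollary \ref{limitone}.  By \cite[Table 2]{KLT}, the inequality is an equality for $\ell=1$, $2$, and $4$.

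Our method also applies to sequences that do not come from a recursion.  G\"unther and Schmidt \cite{GS} constructed unimodular pairs whose triples of demerit factors tend to $(0,0,1)$ and to $(1/2,1/2,1/2)$.  They asked which limits are possible for unimodular pairs whose Pursley-Sarwate Criterion tends to $1$.  We prove the following as Corollary \ref{pairs}, and Theorem \ref{families} extends it to any number of sequences.

\begin{theorem}\label{general}
There are pairs $(f,g)$ of binary sequences, one pair of each length $\ell$, with $(\ADF(f),\ADF(g),\CDF(f,g))\to(A,B,C)$ as $\ell\to\infty$ if and only if $A,B,C\geq0$ and $|C-1|\leq\sqrt{AB}$.
\end{theorem}

So the limits that G\"unther and Schmidt asked for are exactly the triples $(A,B,1-\sqrt{AB})$ with $A,B\geq0$ and $AB\leq1$, and binary sequences achieve them all.

The work closest to our existence proofs is that of OpenAI \cite{OAI1,OAI2}, which shows that Littlewood polynomials can have asymptotically constant modulus, and hence $\ADF$ tending to $0$.  We need several Littlewood polynomials whose moduli take prescribed values on one common partition of the circle.  We follow the strategy of \cite{OAI1}: sample a bounded trigonometric polynomial along quadratic curves, arrange for its frequencies to occupy disjoint arcs with balanced amplitudes, and round the samples to signs.  Lemma \ref{auxiliary} comes from that paper, as does the idea of adjusting each frequency with a vector orthogonal to it alone.  We depart from \cite{OAI1} in balancing the amplitudes with Gauss sums, and in placing the arcs with a Rokhlin-type lemma instead of a hypergraph matching.  The second change lets us fix in advance the sets that the arcs will fill.  The construction is proved in full below.  It gives neither seeds of practical length nor a useful rate for $m_\ell\to1$.

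Section \ref{bounds} proves the inequalities in Theorems \ref{main} and \ref{criterion}.  Section \ref{modulus} constructs the Littlewood polynomials with prescribed modulus.  Section \ref{attain} uses them to produce sequences and seeds with prescribed demerit factors.

\section{Bounds on Limiting Demerit Factors}\label{bounds}

We begin by putting Theorem \ref{KLTtheorem} into a geometric form.  To a nonzero $f\in\C[z]$ we attach the functions
\[
p_f=\frac{|f|^2+|\tf|^2}{2\normtt{f}},\qquad q_f=\frac{|f|^2-|\tf|^2}{2\normtt{f}},\qquad r_f=\frac{f\tf}{\normtt{f}}
\]
on the unit circle, and the $\R^3$-valued function $s_f=(q_f,\Re r_f,\Im r_f)$.  Direct expansion shows that the Euclidean length of $s_f$ is $|s_f|=p_f$ at every point.  Integrals are unchanged by $z\mapsto-z$, so $\int p_f=1$.

\begin{lemma}\label{geometric}
If seeds $f$ and $g$ of equal length have limiting triple $(A,B,C)$, then
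\[
C=\int p_fp_g+\frac13\int s_f\cdot s_g.
\]
Moreover, $\int(p_f-1)^2=(3A-1)/4$ and $\int(p_g-1)^2=(3B-1)/4$.
\end{lemma}
\begin{proof}
Let $u$, $v$, and $w$ be the numbers $\normtt{fg}$, $\normtt{f\tg}$, and $\Re\int f\tf\conj{g\tg}$, each divided by $\normtt{f}\normtt{g}$.  Expanding and using $z\mapsto-z$ gives
\begin{equation}\label{uvw}
\int p_fp_g=\frac{u+v}{2},\qquad\int q_fq_g=\frac{u-v}{2},\qquad\Re\int r_f\conj{r_g}=w.
\end{equation}
Theorem \ref{KLTtheorem} says that $C=(2u+v+w)/3$, which is the first formula.  With $g=f$ it becomes $A+1=\frac43\int p_f^2$, and the other two formulae follow because $\int p_f=\int p_g=1$.
\end{proof}

Throughout this section we write $V=(3A-1)/4$ and $V'=(3B-1)/4$.  A triple $(A,B,C)$ belongs to $\cR$ if and only if $V,V'\geq0$ and there is a number $I$ with
\begin{equation}\label{region}
I\geq0,\qquad|I-1|\leq\sqrt{VV'},\qquad\tfrac23I\leq C\leq\tfrac43I.
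\end{equation}
Indeed, the union of the intervals $[2I/3,4I/3]$ over all $I$ that satisfy the first two conditions is the range of $C$ in Theorem \ref{main}.

\begin{proposition}\label{bound}
The limiting triple of any two seeds $f$ and $g$ of equal length lies in $\cR$.
\end{proposition}
\begin{proof}
Take $I=\int p_fp_g\geq0$.  Then $I-1=\int(p_f-1)(p_g-1)$, so Lemma \ref{geometric} and the Cauchy-Schwarz inequality give $V,V'\geq0$ and $|I-1|\leq\sqrt{VV'}$.  Since $|s_f\cdot s_g|\leq p_fp_g$ pointwise, the same lemma gives $|C-I|\leq I/3$.
\end{proof}

The same bounds hold without the hypothesis of a common sign sequence.

\begin{proposition}\label{signs}
Let $f_0$ and $g_0$ be seeds of equal length, and form their stems with arbitrary sign sequences $\sigma$ and $\tau$.  Then $(\ADF(f_n),\ADF(g_n),\CDF(f_n,g_n))$ converges to a point of $\cR$.
\end{proposition}
\begin{proof}
The first two limits do not depend on the signs.  Let $u_n,v_n,w_n$ be the numbers in \eqref{uvw} for the pair $(f_n,g_n)$, so that $u_n=\CDF(f_n,g_n)$, and let $\omega_n=\sigma_n\tau_n$.  After normalization, \cite[Lemma 2.3]{KLT} states that
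\begin{align*}
2u_{n+1}&=u_n+v_n+\omega_nw_n,\\
2v_{n+1}&=u_n+v_n-\omega_nw_n,\\
2w_{n+1}&=\omega_n(u_n-v_n)+w_n.
\end{align*}
Thus $I=(u_n+v_n)/2=\int p_{f_n}p_{g_n}$ is independent of $n$, and $u_{n+1}=I+\omega_nw_n/2$.  As in the previous proof, it suffices to show that $u_n$ has a limit within $I/3$ of $I$.

Suppose that $\omega_n=\omega$ for all large $n$.  For these $n$, the number $t=(u_n-v_n)/2+\omega w_n$ is constant, and $|t|\leq I$ by \eqref{uvw} and the pointwise Cauchy-Schwarz inequality.  We have $u_{n+1}-I=(t-(u_n-I))/2$, and so $u_n\to I+t/3$.

Otherwise $\omega_n\neq\omega_{n-1}$ for infinitely many $n$.  The recursions give $2w_{n+1}=w_n+\omega_n\omega_{n-1}w_{n-1}$, so $M_n=\max\{|w_n|,|w_{n-1}|\}$ never increases.  If $n\geq2$ and $\omega_n\neq\omega_{n-1}$, then $4w_{n+1}=-w_{n-1}\pm w_{n-2}$.  Hence $|w_{n+1}|\leq M_{n-1}/2$, and then $M_{n+2}\leq3M_{n-1}/4$.  So $w_n\to0$ and $u_n\to I$.
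\end{proof}

We return to a common sign sequence.  To reach the point $(1/3,1/3,2/3)$ one would need $s_g=-s_f$, and for Littlewood seeds this fails by a definite amount.

\begin{proposition}\label{gap}
If $f$ and $g$ are Littlewood seeds of length $\ell$ with limiting triple $(A,B,C)$, then $\sqrt{AB}+C\geq1+2/(3\ell)$.
\end{proposition}
\begin{proof}
Write $f=\sum_ja_jz^j$.  For $0\leq k<\ell$, put $m=\min\{k,\ell-1-k\}$.  The coefficient of $z^{2k}$ in $f\tf$ is
\[
(-1)^k+2\sum_{t=1}^m(-1)^{k+t}a_{k-t}a_{k+t}\equiv(-1)^k+2m\pmod 4.
\]
This residue is odd and is the same for $g$.  So $f\tf+g\tg$ has $\ell$ coefficients that are congruent to $2$ modulo $4$, and
\[
\int|s_f+s_g|^2\geq\int|r_f+r_g|^2\geq\frac4\ell.
\]
Put $\Sigma=V+V'$ and $\Theta=\sqrt{VV'}\leq\Sigma/2$.  By Lemma \ref{geometric} we have $\int|s_f|^2+\int|s_g|^2=2+\Sigma$, so $\int s_f\cdot s_g\geq2/\ell-1-\Sigma/2$.  Also $\int p_fp_g\geq1-\Theta$ and $9AB=1+4\Sigma+16\Theta^2$.  Therefore
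\[
\sqrt{AB}+C\geq1+\frac{2}{3\ell}+\frac13\Big(\sqrt{1+4\Sigma+16\Theta^2}-1-3\Theta-\frac\Sigma2\Big).
\]
If $\Sigma\leq3/2$, then the last term is nonnegative, because
\[
1+4\Sigma+16\Theta^2-\Big(1+3\Theta+\frac\Sigma2\Big)^2=(\Sigma-2\Theta)\Big(3-\frac{7\Theta}{2}-\frac\Sigma4\Big)
\]
and $7\Theta/2+\Sigma/4\leq2\Sigma\leq3$.

If $\Sigma>3/2$, then $\ell\geq2$, since seeds of length $1$ have $\Sigma=0$.  Now $9AB>7+16\Theta^2>(2+2\Theta)^2$, while $C\geq\frac23(1-\Theta)$ by Proposition \ref{bound}.  So $\sqrt{AB}+C\geq4/3\geq1+2/(3\ell)$.
\end{proof}

\section{Littlewood Polynomials with Prescribed Modulus}\label{modulus}

The purpose of this section is to prove Theorem \ref{profile}, which supplies all of our examples.  The notation here is independent of that in Section \ref{bounds}.

Let $\T=\R/\Z$, with Lebesgue measure $\mu$, and let $e(x)=e^{2\pi ix}$.  We view a polynomial $f$ as the function $\xi\mapsto f(e(-\xi))$ on $\T$, so that $\tf$ is the translate of $f$ by $1/2$.  A subset of $\T$ is {\it simple} if it is a finite union of arcs.  We disregard finite sets when we speak of partitions of $\T$.  For a positive integer $b$, the set $b^{-1}U=\{\xi:b\xi\in U\}$ has the same measure as $U$, and it is simple if $U$ is.

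The coefficients of our polynomials will be sampled from the following function, which is taken from \cite[Section 4]{OAI1}.  We include its short construction because we also need a parity property.

\begin{lemma}\label{auxiliary}
Let $0<\delta<1$.  There are an integer $m$, a finite set $S\subseteq\Z^m$, nonzero complex numbers $c_a$ for $a\in S$, and a vector $v\in\Z^m$ such that
\begin{enumerate}[(i).]
\item $F(y)=\sum_{a\in S}2\Re(c_ae(a\cdot y))$ satisfies $|F(y)|\leq1$ for all $y\in\R^m$,
\item $1-\delta\leq2\sum_{a\in S}|c_a|^2\leq1$, and
\item no two members of $S$ are parallel, and each $a\in S$ has odd coordinate sum and satisfies $a\cdot v>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_0=0$ and $F_j=F_{j-1}+\frac12(1-F_{j-1}^2)\cos(2\pi y_j)$.  Since $(1-x^2)/2\leq1-|x|$ for $|x|\leq1$, we have $|F_j|\leq1$ for all $j$.  Let $d_j$ be the mean of $1-F_j^2$ over $\T^j$.  Integration in $y_j$ shows that $d_{j-1}-d_j$ is the mean of $(1-F_{j-1}^2)^2/8$, which is at least $d_{j-1}^2/8$.  Thus $d_j\to0$, and we take $F=F_m$ with $d_m\leq\delta$.

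By induction, adding $1/2$ to every variable negates $F_j$, so every frequency of $F$ has odd coordinate sum.  Also by induction, the last nonzero coordinate of every frequency is $\pm1$, so parallel frequencies agree up to sign.  Choose $v\in\Z^m$ orthogonal to no frequency, and let $S$ consist of the frequencies with $a\cdot v>0$.  Parseval's identity gives (ii).
\end{proof}

Because the frequencies are not parallel, we can impose independent divisibility conditions on them.

\begin{lemma}\label{divisibility}
Let $S$ and $v$ be as in Lemma \ref{auxiliary}, and let $(p_a)_{a\in S}$ be distinct odd primes, all sufficiently large in terms of $S$ and $v$.  For any positive integers $(k_a)_{a\in S}$, there is a $\beta\in\Z^m$ such that each $a\cdot\beta$ is positive and odd, is divisible by $p_a$ exactly $k_a$ times, and is not divisible by $p_{a'}$ for $a'\neq a$.
\end{lemma}
\begin{proof}
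A rational vector space is not a finite union of proper subspaces.  So for each $a\in S$ there is a $\gamma_a\in\Z^m$ with $a\cdot\gamma_a=0$ and $a'\cdot\gamma_a\neq0$ for all other $a'\in S$.  Suppose that the primes exceed all the numbers $a\cdot v$ and $|a'\cdot\gamma_a|$.  By the Chinese remainder theorem, there is a $\beta$ whose coordinates are all odd and which satisfies
\[
\beta\equiv\gamma_a+p_a^{k_a}v\pmod{p_a^{k_a+1}}\qquad\text{for every }a\in S.
\]
It has the required parity and divisibility properties.  Adding a large multiple of $2\big(\prod_ap_a^{k_a+1}\big)v$ preserves them and makes every $a\cdot\beta$ positive.
\end{proof}

Next we cut the circle into pieces that are nearly permuted by a given finite set of multiplications.  This is a variant of Rokhlin's lemma for commuting endomorphisms, for which see Avila and Candela \cite{AC}.  We prove it directly in order to control the symmetries $\xi\mapsto-\xi$ and $\xi\mapsto\xi+1/2$.

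\begin{lemma}\label{tower}
Let $\chi$ be a map from the positive integers to $\Z/R\Z$ with $\chi(nn')=\chi(n)+\chi(n')$ for all $n,n'$.  Let $\cB$ be a finite set of odd positive integers with $\chi(\cB)=\Z/R\Z$, and let $\eta>0$.  There are simple sets $U_c$, for $c\in\Z/R\Z$, such that
\begin{enumerate}[(i).]
\item the $4R$ sets $\pm U_c$ and $\pm U_c+1/2$ partition $\T$,
\item $\mu(U_c\sd b^{-1}U_{c+\chi(b)})<\eta$ for all $c$ and all $b\in\cB$, and
\item $|\mu(U_c)-1/(4R)|<\eta$ for all $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi$ be a nonempty finite set of odd primes that contains every prime factor of every member of $\cB$.  For a large integer $H$, let $\Lambda$ be the set of products $\prod_{p\in\Pi}p^{e_p}$ with $0\leq e_p<H$.  For each $b\in\cB$, we have $|\Lambda\sd b\Lambda|/|\Lambda|\to0$ as $H\to\infty$.

Write $\dist{x}$ for the distance from $x$ to $\Z$.  Outside a finite set of $\xi$, there is a unique $n=\nu(\xi)\in\Lambda$ that minimizes $\dist{2n\xi}$, and $\nu$ is locally constant there.  So the sets
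\[
U_c=\{\xi:\chi(\nu(\xi))=-c\text{ and }\nu(\xi)\xi\in(0,1/4)+\Z\}
\]
are simple.  The function $\nu$ takes the same odd value at the four points $\pm\xi$ and $\pm\xi+1/2$, and multiplication by this value sends them into four different quarters of $\T$.  This proves (i).

For (ii), let $0<\zeta<1/2$, and call $n$ a {\it hit} for $\xi$ if $\dist{2n\xi}\leq\zeta$.  For uniformly random $\xi$, each $n$ is a hit with probability $2\zeta$.  Suppose that $n\geq n'$ and that $n/n'=u/u'$ in lowest terms.  The probability that both are hits is the measure of the set of $x\in\T$ with $\dist{ux}\leq\zeta$ and $\dist{u'x}\leq\zeta$.  The first condition means that $x=(k+y)/u$ with $0\leq k<u$ and $|y|\leq\zeta$.  For fixed $y$, the $u$ resulting points $u'x$ are equally spaced, so at most $2\zeta u+1$ of them meet the second condition.  The probability is therefore at most $4\zeta^2+2\zeta/u$, and the covariance of the two events is at most $2\zeta/\sqrt{uu'}$.

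For fixed $n\in\Lambda$, the sum of $1/\sqrt{uu'}$ over all $n'\in\Lambda$ is at most
\[
Q=\prod_{p\in\Pi}\sum_{k\in\Z}p^{-|k|/2},
\]
which is independent of $H$.  So the number of hits in $\Lambda$ has mean $2\zeta|\Lambda|$ and variance at most $2\zeta|\Lambda|Q$.  Take $\zeta=Q/(\eta|\Lambda|)$, which is less than $1/2$ for large $H$.  By Chebyshev's inequality, the probability that $\Lambda$ contains no hit is at most $\eta/2$.  The probability that $\Lambda\sd b\Lambda$ contains a hit is at most $2\zeta|\Lambda\sd b\Lambda|$, which is less than $\eta/2$ for large $H$.

If neither event occurs, then the minimizer of $\dist{2n\xi}$ over $\Lambda\cup b\Lambda$ lies in $\Lambda\cap b\Lambda$.  Apart from finitely many $\xi$, this gives $\nu(\xi)=b\,\nu(b\xi)$, and then $\xi\in U_c$ if and only if $b\xi\in U_{c+\chi(b)}$.  This proves (ii).  Since $\chi(\cB)=\Z/R\Z$, it follows that any two of the numbers $\mu(U_c)$ differ by less than $\eta$.  Their mean is $1/(4R)$ by (i), which proves (iii).
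\end{proof}

We now construct polynomials with coefficients in $[-1,1]$, each of which is nearly flat on one piece of a partition and nearly zero on the others.

\begin{proposition}\label{blocks}
Let $K$ be a positive integer and let $\epsilon>0$.  There is a partition of $\T$ into simple sets $E_1,\ldots,E_{2K}$, with $E_{K+k}=E_k+1/2$ for $k\leq K$ and $|2K\mu(E_k)-1|<\epsilon$ for all $k$, that has the following property.  For each $k$ and every sufficiently large $N$, there is a polynomial $h$ of degree less than $N$, with coefficients in $[-1,1]$, such that
\[
\bnorm{\frac{|h|}{\sqrt N}-\sqrt{2K}\,\one_{E_k}}{4}<\epsilon.
\]
\end{proposition}
\begin{proof}
Fix $0<\delta<1/10$ with $4\delta\sqrt{2K}<\epsilon$, and take $F$, $S$, $c_a$, and $v$ from Lemma \ref{auxiliary}.  We shall choose, in order, primes $p_a$, a tolerance $\eta$, a prime $P$, and a block length $M$.  Each is fixed before the next is chosen.

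\smallskip\noindent{\it Step 1: Weights.}
If $X$ is large, then the prime number theorem provides distinct primes $p_a$, large enough for Lemma \ref{divisibility}, with
\[
X\leq\frac{p_a|c_a|^2}{a\cdot v}\leq(1+\delta)X\qquad\text{for every }a\in S.
\]
Set $L=\prod_ap_a$ and
\[
L_a=\frac{L}{p_a},\qquad W_a=L_a(a\cdot v),\qquad W=\sum_aW_a,\qquad J=\prod_aW_a,\qquad R=KW.
\]
Every ratio $|c_a|^2/W_a$ lies in $[X/L,(1+\delta)X/L]$, and hence so does their weighted mean $\sum_a|c_a|^2/W$.  By Lemma \ref{auxiliary}(ii),
\begin{equation}\label{balance}
1-2\delta\leq\frac{2W|c_a|^2}{W_a}\leq1+\delta\qquad\text{for every }a\in S.
\end{equation}

\smallskip\noindent{\it Step 2: The partition.}
Let $\Omega$ be the set of the $W$ pairs $(a,i)$ with $a\in S$ and $i\in\{0,\ldots,W_a-1\}$.  Fix a bijection $\kappa\colon\{1,\ldots,K\}\times\Omega\to\{1,\ldots,R\}$.  Let $\alpha$ be the vector given by Lemma \ref{divisibility} when every $k_a$ is $1$.  For $1\leq k\leq K$ and $0\leq j<J$, let $\beta_{k,j}$ be the vector it gives when $k_a=\kappa(k,a,\lfloor jW_a/J\rfloor)$.  Let $\chi(n)\in\Z/R\Z$ count, with multiplicity, the prime factors of $n$ that lie in $\{p_a:a\in S\}$.  Then
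\begin{equation}\label{label}
\chi(a\cdot\beta_{k,j})=\kappa(k,a,\lfloor jW_a/J\rfloor)\quad\text{in }\Z/R\Z.
\end{equation}
Let $\cB$ consist of all the numbers $L_a$, $a\cdot\beta_{k,j}$, and $L_a(a\cdot\beta_{k,j})$.  They are odd and positive, and $\chi(\cB)=\Z/R\Z$ by \eqref{label}.  Choose $\eta>0$ with
\begin{equation}\label{eta}
8R\eta\leq\delta\qquad\text{and}\qquad4W(4W\eta)^{1/4}\leq\delta,
\end{equation}
and take the sets $U_c$ from Lemma \ref{tower}.  For $k\leq K$, define
\[
E_k=\bigcup_{(a,i)\in\Omega}\big(U_{\kappa(k,a,i)}\cup-U_{\kappa(k,a,i)}\big)\qquad\text{and}\qquad E_{K+k}=E_k+\frac12.
\]
These sets partition $\T$.  We have $|4R\mu(U_c)-1|<\delta/2$ for all $c$, and so $|2K\mu(E_k)-1|<\delta/2<\epsilon$.  If $h$ serves for $E_k$, then $\widetilde{h}$ serves for $E_{K+k}$.  We therefore fix $k\leq K$ from now on, and abbreviate $b_{a,j}=L_a(a\cdot\beta_{k,j})$.

\smallskip\noindent{\it Step 3: The polynomial.}
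Let $P$ be a large prime that divides no member of $\cB$, and let $T$ be the set of $t\in\{0,\ldots,P-1\}$ with $t/P\in U_0$.  Since $U_0$ is simple, $|T|/P\to\mu(U_0)$ as $P\to\infty$.  So for large $P$,
\begin{equation}\label{density}
1-\delta\leq\frac{P}{4R|T|}\leq1+\delta.
\end{equation}
For each $0\leq j<J$ and $t\in T$, form the block of $M$ numbers
\[
F\bigg(\frac{n^2}{L}\alpha+\frac nP\Big(t\beta_{k,j}+\frac jJv\Big)+\frac{n^2}{2MJP}v\bigg),\qquad0\leq n<M.
\]
Concatenate these blocks in any fixed order.  The result is a sequence $h$ of $N=MJ|T|$ numbers in $[-1,1]$.  When we expand $F$, the value of $h/\sqrt N$ at $\xi$ becomes
\begin{equation}\label{expansion}
\sum_{a\in S}\sum_{j=0}^{J-1}\sum_{t\in T}\Big(Y_{a,j,t}(\xi)+\conj{Y_{a,j,t}(-\xi)}\Big).
\end{equation}
Here $Y_{a,j,t}(\xi)$ is a unimodular factor, which records the position of the block, times
\[
\frac{c_a}{\sqrt{J|T|}}\cdot\frac{1}{\sqrt M}\sum_{n=0}^{M-1}e\Big(\frac{rn^2}{q}+\theta n+\frac{\lambda n^2}{2M}-n\xi\Big),
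\]
where
\[
q=L_a,\qquad r=\frac{a\cdot\alpha}{p_a},\qquad q\theta=\frac{tb_{a,j}+jW_a/J}{P},\qquad q\lambda=\frac{W_a}{JP}\leq\frac12.
\]
By the choice of $\alpha$, the number $r$ is an integer coprime to $q$.  Such sums are evaluated in Lemma \ref{chirp}, at the end of this section.  It shows that $Y_{a,j,t}(\xi)$ is bounded uniformly in $M$ and $\xi$.  It also shows that as $M\to\infty$, for all but finitely many $\xi$, the modulus $|Y_{a,j,t}(\xi)|$ tends to
\[
\rho_a=|c_a|\sqrt{\frac{P}{W_a|T|}}
\]
if $L_a\xi$ lies in the arc
\[
I_{a,j,t}=\bigg(\frac{tb_{a,j}+jW_a/J}{P},\ \frac{tb_{a,j}+(j+1)W_a/J}{P}\bigg),
\]
and tends to $0$ otherwise.  The product of the quantities bounded in \eqref{balance} and \eqref{density} is $\rho_a^2/(2K)$, so
\begin{equation}\label{amplitude}
|\rho_a-\sqrt{2K}|\leq3\delta\sqrt{2K}.
\end{equation}

\smallskip\noindent{\it Step 4: Where the arcs lie.}
Fix $(a,i)\in\Omega$, and let $\cJ$ be the set of the $J/W_a$ indices $j$ with $\lfloor jW_a/J\rfloor=i$.  The intervals $(jW_a/J,(j+1)W_a/J)$ with $j\in\cJ$ partition $(i,i+1)$.  For each $j$, the numbers $tb_{a,j}$ with $0\leq t<P$ run through all residues modulo $P$.  Hence the arcs $I_{a,j,t}$ with $j\in\cJ$ and $0\leq t<P$ partition $\T$.  Let $V_{a,i}$ be the union of those with $t\in T$.

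Put $c=\kappa(k,a,i)$ and $c'=c+\chi(L_a)$.  By \eqref{label}, we have $\chi(b_{a,j})=c'$ for every $j\in\cJ$.  Each point of $I_{a,j,t}$ is within $W_a/P$ of $tb_{a,j}/P$.  Discard the arcs for which $tb_{a,j}/P$ is within $W_a/P$ of one of the finitely many boundary points of $U_{c'}$.  Their total measure is $O(1/P)$.  Each remaining arc lies inside $U_{c'}$ if $t/P\in b_{a,j}^{-1}U_{c'}$, and is disjoint from $U_{c'}$ otherwise.  Thus
\[
\mu(V_{a,i}\sd U_{c'})\leq\frac{1}{|\cJ|}\sum_{j\in\cJ}\frac{\#\{0\leq t<P:t/P\in U_0\sd b_{a,j}^{-1}U_{c'}\}}{P}+O(1/P).
\]
As $P\to\infty$, the $j$th summand tends to the measure of the simple set $U_0\sd b_{a,j}^{-1}U_{c'}$, which is less than $\eta$ by Lemma \ref{tower}(ii).  We fix $P$ so large that $\mu(V_{a,i}\sd U_{c'})<\eta$ for every $(a,i)$.  Another use of Lemma \ref{tower}(ii), with $b=L_a$, gives
\begin{equation}\label{placement}
\mu\big(L_a^{-1}V_{a,i}\sd U_{\kappa(k,a,i)}\big)<2\eta.
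\end{equation}

\smallskip\noindent{\it Step 5: The limit $M\to\infty$.}
Let $Z$ be the union of the $W$ symmetric differences in \eqref{placement} and their negatives, so that $\mu(Z)<4W\eta$.  Ignoring finitely many $\xi$, the terms of \eqref{expansion} that do not tend to $0$ correspond bijectively to the choices of $(a,i)\in\Omega$ and a sign for which $\pm\xi\in L_a^{-1}V_{a,i}$.

If $\xi\notin Z$, then this condition is equivalent to $\pm\xi\in U_{\kappa(k,a,i)}$.  By Lemma \ref{tower}(i), there is then exactly one such term if $\xi\in E_k$, and none if $\xi\notin E_k$.  So $|h|/\sqrt N$ tends to some $\rho_a$ in the first case, and to $0$ in the second.  If $\xi\in Z$, then there are at most $2W$ such terms, so the upper limit of $|h|/\sqrt N$ is at most $4W\sqrt{2K}$ by \eqref{amplitude}.  The sum \eqref{expansion} is uniformly bounded, so Fatou's lemma, \eqref{amplitude}, and \eqref{eta} give
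\[
\limsup_{M\to\infty}\bnorm{\frac{|h|}{\sqrt N}-\sqrt{2K}\,\one_{E_k}}{4}\leq\sqrt{2K}\big(3\delta+4W(4W\eta)^{1/4}\big)\leq4\delta\sqrt{2K}<\epsilon.
\]
This settles all large multiples $N$ of $J|T|$.  For other $N$ we append fewer than $J|T|$ zeroes, which does not change the upper limit.
\end{proof}

Concatenation and random rounding now give Littlewood polynomials with any prescribed modulus on the pieces of the partition.

\begin{theorem}\label{profile}
Let $K$ be a positive integer and let $\epsilon>0$.  There is a partition of $\T$ into simple sets $E_1,\ldots,E_{2K}$, with $E_{K+k}=E_k+1/2$ for $k\leq K$ and $|2K\mu(E_k)-1|<\epsilon$ for all $k$, that has the following property.  If $x_1,\ldots,x_{2K}$ are nonnegative numbers with mean $1$, then for every sufficiently large $\ell$ there is a Littlewood polynomial $f$ of length $\ell$ with
\[
\bnorm{\frac{|f|}{\sqrt\ell}-\sum_{k=1}^{2K}\sqrt{x_k}\,\one_{E_k}}{4}<\epsilon.
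\]
\end{theorem}
\begin{proof}
Take the partition from Proposition \ref{blocks} with a small tolerance $\epsilon'<\min\{\epsilon,1/(3K)\}$, and write $\Phi=\sum_k\sqrt{x_k}\one_{E_k}$.  Round the numbers $\ell x_k/(2K)$ up or down to integers $N_k$ with sum $\ell$.  For each $k$ with $x_k>0$, take the polynomial given by the proposition for $E_k$ and $N_k$.  Let $h=\sum_{n<\ell}h_nz^n$ be the concatenation of these polynomials.

The $k$th one contributes to $h/\sqrt\ell$ a function of modulus $\sqrt{2KN_k/\ell}\,\one_{E_k}$, plus an error of $L^4$ norm at most $\epsilon'\sqrt{N_k/\ell}$.  The sets $E_k$ are disjoint and $\sum_k\sqrt{N_k/\ell}\leq\sqrt{2K}$.  So for large $\ell$,
\[
\bnorm{\frac{|h|}{\sqrt\ell}-\Phi}{4}\leq\sqrt{2K}\,\epsilon'+o(1)\leq2K\epsilon'.
\]
Since $\norm{\Phi}{2}\geq1-\epsilon'$, we obtain $\norm{h}{2}\geq(1-3K\epsilon')\sqrt\ell$, and hence
\[
\Delta=\sum_{n<\ell}(1-h_n^2)=\ell-\normtt{h}\leq6K\epsilon'\ell.
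\]
Choose the coefficients of $f$ to be independent random signs with means $h_0,\ldots,h_{\ell-1}$.  The coefficients of $f-h$ have mean $0$ and absolute value at most $2$, and their variances sum to $\Delta$.  On expanding the fourth power, we see that the expected value of $|f-h|^4$ at each point is at most $3\Delta^2+4\Delta$.  So some choice of signs has
\[
\frac{\norm{f-h}{4}}{\sqrt\ell}\leq\Big(108K^2\epsilon'^2+\frac4\ell\Big)^{1/4}.
\]
The theorem follows if $\epsilon'$ is small enough in terms of $K$ and $\epsilon$.
\end{proof}

It remains to evaluate the exponential sums that arose in Step 3 of the proof of Proposition \ref{blocks}.

\begin{lemma}\label{chirp}
Let $q$ be an odd positive integer, $r$ an integer coprime to $q$, $\theta\in\R$, and $0<\lambda\leq1/(2q)$.  Then
\[
\Gamma_M(\xi)=\frac{1}{\sqrt M}\sum_{n=0}^{M-1}e\Big(\frac{rn^2}{q}+\theta n+\frac{\lambda n^2}{2M}-n\xi\Big)
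\]
is bounded uniformly in $M$ and $\xi$.  For all but finitely many $\xi\in\T$, the limit of $|\Gamma_M(\xi)|$ as $M\to\infty$ is $(q\lambda)^{-1/2}$ if $q\xi$ lies in the arc $(q\theta,q\theta+q\lambda)$, and is $0$ otherwise.
\end{lemma}
\begin{proof}
Quadratic Gauss sums to an odd modulus $q$ have absolute value $\sqrt q$.  So $e(rn^2/q)=\sum_{k=0}^{q-1}g_ke(kn/q)$ for all integers $n$, where every $|g_k|$ is $q^{-1/2}$.  Hence $\Gamma_M(\xi)=\sum_kg_kD_M(\theta+k/q-\xi)$, with
\[
D_M(x)=\frac{1}{\sqrt M}\sum_{n=0}^{M-1}e\Big(xn+\frac{\lambda n^2}{2M}\Big).
\]
By periodicity we may assume that $|x+\lambda/2|\leq1/2$.  The phase then has a monotone derivative of absolute value at most $3/4$ on $[0,M]$.  By van der Corput's lemma \cite[Lemma 4.8]{Titchmarsh}, an exponential sum with such a phase differs from the corresponding integral by at most an absolute constant.  Completing the square in the integral gives
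\[
|D_M(x)|=\frac{1}{\sqrt\lambda}\bigg|\int_{x\sqrt{M/\lambda}}^{(x+\lambda)\sqrt{M/\lambda}}e(y^2/2)\,dy\bigg|+O(M^{-1/2}).
\]
The Fresnel integral is bounded uniformly over all intervals, and over $\R$ it converges to a number of modulus $1$.  So $D_M$ is uniformly bounded, and $|D_M(x)|$ tends to $\lambda^{-1/2}$ for $x\in(-\lambda,0)$ and to $0$ for $x\notin[-\lambda,0]$.

Apart from endpoints, the $k$th term of $\Gamma_M(\xi)$ therefore survives exactly when $\xi$ lies in the arc $\theta+k/q+(0,\lambda)$.  These $q$ arcs are disjoint, and their union is the set on which $q\xi\in(q\theta,q\theta+q\lambda)$.
\end{proof}

\section{Sequences and Seeds with Prescribed Correlation}\label{attain}

We now turn Theorem \ref{profile} into statements about demerit factors, first for arbitrary binary sequences and then for stems.

A real symmetric matrix is {\it completely positive} if it is a finite sum of matrices $yy^{\mathsf T}$, where the vectors $y$ have nonnegative entries.  We use two standard facts (see \cite{BS}).  The completely positive matrices of a given order form a closed convex cone.  A matrix of order at most $4$ is completely positive if and only if it is positive semidefinite and has nonnegative entries \cite{MM}.

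For a real symmetric $d\times d$ matrix $G$, let $G^+$ be the matrix obtained by adjoining a zeroth row and a zeroth column, both filled with ones.  By the second fact and the Schur complement criterion,
\begin{equation}\label{small}
\begin{pmatrix}1+V&I\\I&1+V'\end{pmatrix}^{\!+}\text{ is completely positive}\iff\begin{cases}V,V',I\geq0,\\|I-1|\leq\sqrt{VV'}.\end{cases}
\end{equation}

\begin{lemma}\label{vectors}
Suppose that $G^+$ is completely positive, and let $\epsilon>0$.  For some $K$, there are vectors $x^{(1)},\ldots,x^{(d)}\in[0,\infty)^K$, each with coordinates of mean $1$, such that $|K^{-1}x^{(i)}\cdot x^{(j)}-G_{ij}|<\epsilon$ for all $i$ and $j$.
\end{lemma}
\begin{proof}
Write $G^+=\sum_ty_ty_t^{\mathsf T}$ with nonnegative $y_t=(y_{t,0},\ldots,y_{t,d})$.  Then $\sum_ty_{t,0}y_{t,i}=1$ for $0\leq i\leq d$.  Choose positive rational numbers $\pi_t$ with sum $1$ and with $\pi_t$ close to $y_{t,0}^2$, and let $K$ be a common denominator.  Allot $K\pi_t$ coordinates to each $t$, and let $x^{(i)}$ equal $y_{t,i}/\sqrt{\pi_t}$ on them.  Then $K^{-1}x^{(i)}\cdot x^{(j)}=G_{ij}$ exactly.  The mean of the coordinates of $x^{(i)}$ is $\sum_t\sqrt{\pi_t}\,y_{t,i}$, which can be made as close to $1$ as we wish.  Dividing each vector by its mean completes the proof.
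\end{proof}

\begin{theorem}\label{families}
For a real symmetric $d\times d$ matrix $G$, the following are equivalent.
\begin{enumerate}[(i).]
\item $G$ is a limit of matrices $(\CDF(f^{(i)},f^{(j)}))_{i,j}$ formed from nonzero polynomials $f^{(1)},\ldots,f^{(d)}\in\C[z]$.
\item $G^+$ is completely positive.
\item For every $\epsilon>0$ and every sufficiently large $\ell$, there are Littlewood polynomials $f^{(1)},\ldots,f^{(d)}$ of length $\ell$ with $|\CDF(f^{(i)},f^{(j)})-G_{ij}|<\epsilon$ for all $i$ and $j$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (iii) implies (i).  If $G$ is the matrix of demerit factors of $f^{(1)},\ldots,f^{(d)}$, then $G^+=\int yy^{\mathsf T}$, where $y_0=1$ and $y_i=|f^{(i)}|^2/\normtt{f^{(i)}}$.  Since the completely positive matrices form a closed convex cone, (i) implies (ii).

Assume (ii), and take vectors from Lemma \ref{vectors} with tolerance $\epsilon/2$.  Apply Theorem \ref{profile} with a small tolerance $\epsilon'$ to each of the $d$ lists $(x^{(i)},x^{(i)})$ of length $2K$, using the same partition for all of them.  By H\"older's inequality, the resulting polynomials satisfy
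\[
\bnorm{\frac{|f^{(i)}|^2}{\ell}-\sum_{k=1}^Kx^{(i)}_k\one_{E_k\cup E_{K+k}}}{2}=O(\epsilon'),
\]
with an implied constant that depends only on the vectors.  Hence $\CDF(f^{(i)},f^{(j)})=K^{-1}x^{(i)}\cdot x^{(j)}+O(\epsilon')$, and (iii) follows when $\epsilon'$ is small.
\end{proof}

The case $d=2$ is Theorem \ref{general} of the Introduction.

\begin{corollary}\label{pairs}
A real triple $(A,B,C)$ is the limit of $(\ADF(f),\ADF(g),\CDF(f,g))$ along some family of pairs of binary sequences, one pair of each length, if and only if $A,B,C\geq0$ and $|C-1|\leq\sqrt{AB}$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{families} to the matrix with diagonal entries $1+A$ and $1+B$ and off-diagonal entries $C$, and use \eqref{small}.  When (iii) holds, choose for each length a pair whose triple is nearest to $(A,B,C)$.
\end{proof}

For seeds we must also control the term $\int s_f\cdot s_g$ in Lemma \ref{geometric}.  We shall make $f$ and $\tf$ large on disjoint sets, and likewise $g$ and $\tg$.  Then $r_f$ and $r_g$ are negligible, and the limiting triple depends on moduli alone.

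\begin{theorem}\label{sharp}
Let $(A,B,C)\in\cR$ and $\epsilon>0$.  For every sufficiently large $\ell$, there are Littlewood seeds $f$ and $g$ of length $\ell$ whose limiting triple is within $\epsilon$ of $(A,B,C)$.
\end{theorem}
\begin{proof}
Put $V=(3A-1)/4$ and $V'=(3B-1)/4$.  Choose $I$ as in \eqref{region}, and write $C=(1+\rho/3)I$ with $-1\leq\rho\leq1$.  By \eqref{small} and Lemma \ref{vectors}, there are $x,y\in[0,\infty)^K$, each with coordinates of mean $1$, for which the means of $x_k^2$, $y_k^2$, and $x_ky_k$ are as close as we wish to $1+V$, $1+V'$, and $I$.

Replace each index $k$ by $n$ copies of itself, and $K$ by $nK$.  This changes none of the means.  Give $\lfloor n(1+\rho)/2\rfloor$ copies of each index the sign $\omega_k=1$, and give the others $\omega_k=-1$.  For large $n$, the mean of $\omega_kx_ky_k$ is close to $\rho I$.  We may thus fix $K$, $x$, $y$, and $\omega$ so that
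\begin{equation}\label{target}
\bigg(\frac{4}{3K}\sum_kx_k^2-1,\quad\frac{4}{3K}\sum_ky_k^2-1,\quad\frac1K\sum_k\Big(1+\frac{\omega_k}{3}\Big)x_ky_k\bigg)
\end{equation}
is within $\epsilon/2$ of $(A,B,C)$.

Apply Theorem \ref{profile} with a small tolerance $\epsilon'$.  For $f$, prescribe the value $2x_k$ on $E_k$ and $0$ on $E_{K+k}$.  For $g$, prescribe $(1+\omega_k)y_k$ on $E_k$ and $(1-\omega_k)y_k$ on $E_{K+k}$.  Both lists have mean $1$.  Passing from $f$ and $g$ to $\tf$ and $\tg$ exchanges $E_k$ with $E_{K+k}$, and each list vanishes on at least one of these two sets.  By H\"older's inequality, up to errors of $L^2$ norm $O(\epsilon')$, we therefore have
\begin{align*}
p_f&=\sum_kx_k(\one_{E_k}+\one_{E_{K+k}}),&q_f&=\sum_kx_k(\one_{E_k}-\one_{E_{K+k}}),&r_f&=0,\\
p_g&=\sum_ky_k(\one_{E_k}+\one_{E_{K+k}}),&q_g&=\sum_k\omega_ky_k(\one_{E_k}-\one_{E_{K+k}}),&r_g&=0.
\end{align*}
The implied constants depend only on $x$ and $y$.  Since $|2K\mu(E_k)-1|<\epsilon'$, Lemma \ref{geometric} shows that the limiting triple of $f$ and $g$ differs from \eqref{target} by $O(\epsilon')$.  This is less than $\epsilon/2$ when $\epsilon'$ is small.
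\end{proof}

Together with Proposition \ref{bound}, this proves Theorem \ref{main}.  Our last result completes the proof of Theorem \ref{criterion}.

\begin{corollary}\label{limitone}
We have $\lim_{\ell\to\infty}m_\ell=1$.
\end{corollary}
\begin{proof}
The continuous function $\sqrt{AB}+C$ equals $1$ at $(1/3,1/3,2/3)\in\cR$.  So Theorem \ref{sharp} gives $\limsup_{\ell\to\infty}m_\ell\leq1$, while $m_\ell\geq1$ by \eqref{PS}.
\end{proof}

\begin{remark}
Two finer questions are left open.  We have not determined the order of $m_\ell-1$, which lies between $2/(3\ell)$ and $o(1)$.  Also, our seeds have $A$ and $B$ only close to $1/3$, and we do not know whether $C$ can approach $2/3$ for Littlewood seeds with $A=B=1/3$ exactly.
\end{remark}

\end{document}
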